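\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\def\ri{{\rm i}}
\def\ve{\varepsilon}
\def\tbr#1{{\left\langle #1 \right\rangle}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Chiral perturbation theory for GR\\ with a single graviton vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct covariant Feynman rules for four-dimensional General Relativity in which all graviton self-interactions come from one cubic vertex without derivatives. The vertex couples the tetrad, the self-dual connection and an auxiliary 2-form. The main result is a local linear gauge in which the connection and the 2-form both have vanishing propagators with themselves. The other propagators have simple poles and are derivatives of the tetrad propagator. The chiral formalism of Krasnov and Shtanov removes the connection self-propagator, but needs two types of cubic vertex and a quartic one. The cubic Palatini formalism has one vertex, but keeps this propagator. The new rules combine the advantages of the two. We give the complete ghost Lagrangian, which is also cubic, and extend the construction to Ricci-flat backgrounds. As checks, we recover the three- and four-graviton amplitudes and the one-loop determinant of the metric theory.
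\end{abstract}

\tableofcontents

\section{Introduction}

A first-order action for General Relativity (GR) has finitely many vertices, at the cost of extra propagators for the auxiliary fields. The size of a perturbative calculation depends on both. There is a formalism that minimises the vertices and another that removes a propagator, and so far one has had to choose between them.

The first is the Palatini action written in terms of the inverse densitised metric \cite{Deser,CR}. It has one cubic vertex, but the connection has a non-zero propagator with itself. Removing the metric-connection mixing leaves this propagator in place and raises the number of cubic vertices to three. See \cite{MT} for a recent account of loop calculations in this formalism.

The second is the chiral formalism of Krasnov and Shtanov \cite{KS}. They found a gauge for the chiral Einstein--Cartan action in which the self-dual connection $\omega$ has no propagator with itself. If $h$ is the tetrad perturbation, the vertices are of the types $hh\partial\omega$, $h\omega\omega$ and $hh\omega\omega$. Each splits further, because the gauge-fixed fields form two sectors. The best way to treat the interactions was left open in \cite{KS}. Later, Chattopadhyay added the ghosts and a Ricci-flat background \cite{Ch1,Ch2}, with the same types of bosonic vertex. Krasnov and Shaw found the corresponding gauge for the linearised Plebanski equations \cite{KShaw}, and Shaw extended it to a hyperbolic gauge for the non-linear equations \cite{Shaw}. The Plebanski action \cite{Pleb} is itself cubic, with two different vertices.

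In this paper we show that the two simplifications are compatible. In units $8\pi G=1$, and with zero cosmological constant, we use the action
\begin{equation}\label{action}
S[\theta,\omega,\pi]=2\ri\int\left(\pi_a\wedge T^a-\frac12\,\pi_a\wedge\pi^a\right),\qquad
T^a=d\theta^a+\omega^a{}_b\wedge\theta^b\,.
\end{equation}
Here $\theta^a$ is the tetrad, $\omega^{ab}$ is a connection that is self-dual in $ab$, and $\pi^a$ is an unconstrained vector-valued 2-form. Eliminating $\pi$ gives the quadratic spinor Lagrangian of Nester and Tung \cite{NT}, in the chiral form due to Tung and Jacobson \cite{TJ}. Covariant momenta such as $\pi$ are familiar in that context \cite{CNT}, and we claim no novelty for the classical action. What is new is its gauge fixing and the resulting perturbation theory.

The action (\ref{action}) has the same structure as the Chalmers--Siegel action for Yang--Mills (YM) theory \cite{CS}, schematically $B_+F+B_+^2$. In both, an auxiliary field multiplies a self-duality equation that is quadratic in the fields, and is then squared with a constant bilinear form. Indeed, $T^a=0$ says that the Levi-Civita connection has no anti-self-dual part. Deleting $\pi\wedge\pi$ thus gives self-dual gravity and leaves the vertex untouched. In the chiral Einstein--Cartan action, the passage to the self-dual theory deletes vertices as well \cite{AH,KS}.

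We now state the result. Write $\theta^a=dx^a+h^a{}_b\,dx^b$, with no symmetry imposed on $h_{ab}$, and let
\begin{equation}\label{defs}
\omega_{ab}=\omega_{cab}\,dx^c,\quad \pi_a=\tfrac12\pi_{abc}\,dx^b\wedge dx^c,\quad
(dh)_{abc}=\partial_bh_{ac}-\partial_ch_{ab}\,,\quad \sigma=h^a{}_a\,.
\end{equation}
The Hodge star and the chiral projections $\pm$ act on the last pair of indices, and $\ve_{abcd}$ is $\ri$ times the Levi-Civita tensor. \emph{There is a local, Lorentz-covariant, linear gauge in which the only vertex without ghosts is}
\begin{equation}\label{vertex}
L_{\rm int}=2\,({*\pi})^{abc}\,\omega_{ba}{}^{d}\,h_{dc}\,,
\end{equation}
\emph{and the propagators of the three fields are}
\begin{align}
\tbr{\omega\,\omega}&=0\,,\qquad \tbr{\pi\,\pi}=0\,,\label{zero}\\
\tbr{h_{ab}(k)\,h_{cd}(-k)}&=\frac{1}{\ri k^2}\left(\eta_{ac}\eta_{bd}-\frac12\eta_{ab}\eta_{cd}\right),\label{hh}\\
\tbr{\omega_{abc}\,h_{ef}}&=-\tbr{(dh)^+_{abc}\,h_{ef}},\label{oh}\\
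\tbr{\pi_{abc}\,h_{ef}}&=\tbr{\left[(dh)^-_{abc}-\tfrac14\ve_{abcd}\,\partial^d\sigma\right]h_{ef}},\label{ph}\\
\tbr{\pi_{abc}\,\omega_{def}}&=-\tbr{(dh)_{abc}\,(dh)^+_{def}}.\label{po}
\end{align}
\emph{The ghost kinetic term is diagonal, and all ghost vertices are cubic.}

The price, compared with \cite{KS}, is the extra 24-component field $\pi$. The number of non-zero bosonic propagators that enter diagrams is four in both formalisms.

\bigskip
\noindent{\bf Idea of the gauge fixing.} On shell, $\pi^a$ is minus the anti-self-dual Levi-Civita connection wedged with the tetrad. So (\ref{action}) contains two chiral connections, one explicit and one inside $\pi$. The lesson we take from \cite{KS} is that the self-propagator of a chiral connection can be removed if its half of the Lorentz group is fixed by a differential condition. We apply this to both halves, and keep all 16 components of the tetrad.

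We impose the conditions on the traces of $\omega$ and $\pi$ only. The free Lagrangian contains the product of these two traces, and the gauge-fixing term is chosen so that it merely shifts each factor by Lagrange multipliers. The linear field equations can then be solved in a few lines. A source for $\omega$ turns out to leave $\omega$ subject to homogeneous equations, which force it to vanish. The same happens for $\pi$.

\bigskip
The signature is mostly plus. Section~\ref{sec:exp} relates (\ref{action}) to GR and sets up the notation. Section~\ref{sec:gauge} proves the result stated above, and Sec.~\ref{sec:int} turns it into rules for diagrams with marked legs. We compute amplitudes in Secs.~\ref{sec:amp} and \ref{sec:scat}, treat curved backgrounds in Sec.~\ref{sec:curved}, and conclude in Sec.~\ref{sec:concl}. The Appendix checks a component of (\ref{zero}) by another method.

\section{Expansion of the action}
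\label{sec:exp}

\subsection{Relation to GR and symmetries}

We define $\ve$ by $\ri\,\theta^a\wedge\theta^b\wedge\theta^c\wedge\theta^d=\ve^{abcd}\,\upsilon$, where $\upsilon$ is the volume form. The operation $({*\phi})_{ab}=\frac12\ve_{ab}{}^{cd}\phi_{cd}$ then squares to one, and $\phi^\pm=\frac12(\phi\pm{*\phi})$. Self-dual and anti-self-dual matrices commute with each other. As usual in chiral formulations, the fields are treated as complex.

Let $F=d\omega+\omega\wedge\omega$. The covariant exterior derivative of $T^a$ is $F^a{}_b\wedge\theta^b$, so that \cite{TJ}
\begin{equation}\label{NY}
T_a\wedge T^a=d(\theta_a\wedge T^a)+\theta_a\wedge\theta_b\wedge F^{ab}\,.
\end{equation}
Completing the square in (\ref{action}) gives, up to a boundary term,
\begin{equation}\label{square}
S=\ri\int\theta_a\wedge\theta_b\wedge F^{ab}-\ri\int\pi'_a\wedge\pi'^a\,,\qquad \pi'=\pi-T\,.
\end{equation}
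The first term is the chiral Einstein--Cartan action used in \cite{KS}, which becomes $\frac12\int R\sqrt{-g}$ when $\omega$ is eliminated. The second is an algebraic Gaussian with constant coefficients, and the change of variables $\pi\to\pi'$ has unit Jacobian.

The form (\ref{square}) is invariant under diffeomorphisms and local Lorentz transformations, with $\pi'$ transforming as a vector-valued 2-form. In the original variables these read
\begin{align}
\delta\theta&={\cal L}_\xi\theta-\phi\,\theta\,,\nonumber\\
\delta\omega&={\cal L}_\xi\omega+d\phi^++[\omega,\phi^+]\,,\label{sym}\\
\delta\pi&={\cal L}_\xi\pi-\phi\,\pi-d\phi^-\wedge\theta\,,\nonumber
\end{align}
where we used $\delta T={\cal L}_\xi T-\phi\,T-d\phi^-\wedge\theta$. These transformations close off shell and are at most linear in the fields.

\subsection{Notation}

The tensors $\omega$, $\pi$ and $dh$ of (\ref{defs}) all have the symmetry $X_{abc}=-X_{acb}$. A dot will denote the contraction of all indices in order. For such a tensor $X$, a vector $v$ and a two-index tensor $t$, we define
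\begin{equation}
\begin{gathered}
(\tr X)_b=\eta^{ac}X_{abc}\,,\qquad (\dv t)_a=\partial^bt_{ab}\,,\\
(\eta v)_{abc}=\eta_{ab}v_c-\eta_{ac}v_b\,,\qquad (\ve v)_{abc}=\ve_{abcd}v^d\,.
\end{gathered}
\end{equation}
It follows directly that
\begin{equation}\label{id1}
{*(\eta v)}=\ve v\,,\qquad \tr(\eta v)=-3v\,,\qquad \tr(\ve v)=0\,,\qquad X\cdot(\eta v)=-2\,v\cdot\tr X\,.
\end{equation}
In particular, $(\ve v)^+=(\eta v)^+$ and $\tr(\eta v)^+=-\frac32v$.

If $X$ is regarded as a connection, the 2-form $X_{ab}\wedge dx^b$ has components
\begin{equation}\label{id2}
\tilde X_{abc}:=X_{bac}-X_{cab}\,,\qquad \tilde X=X+\ve\,(\tr{*X})\,.
\end{equation}
To obtain the second formula, note that $X-\tilde X$ is the cyclic sum of $X$. It is totally antisymmetric, and so equals $\ve w$ for some $w$. Applying $\tr *$ gives $3\tr{*X}=-3w$.

We need three identities with derivatives. Let $\beta_{ab}=h_{[ab]}$. From $\tr(dh)=\partial\sigma-\dv h+2\dv\beta$ and $\tr({*dh})=-2\dv({*\beta})$ we get
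\begin{equation}\label{id3}
\tr(dh)^\pm=\tfrac12\left(\partial\sigma-\dv h\right)+2\dv\beta^\mp\,.
\end{equation}
Next, with $\Box=\partial^a\partial_a$,
\begin{equation}\label{id4}
\partial^b(dh)_{abc}=\Box h_{ac}-\partial_c(\dv h)_a\,,\qquad \partial^b({*dh})_{abc}=0\,.
\end{equation}
Finally, antisymmetric tensors of equal chirality satisfy $\chi_{a(b}\phi^a{}_{c)}=\frac14\eta_{bc}\,\chi\cdot\phi$. Therefore
\begin{equation}\label{id5}
\dv\chi^\pm\cdot\dv\phi^\pm\simeq-\tfrac14\,\chi^\pm\cdot\Box\phi^\pm\,,
\end{equation}
where $\simeq$ means equality up to a total derivative.

\subsection{Free and interaction parts}

In components, the Lagrangian of (\ref{action}) is $({*\pi})\cdot(T-\frac12\pi)$, with
\begin{equation}
T_{abc}=(dh)_{abc}+\tilde\omega_{abc}+\omega_{ba}{}^dh_{dc}-\omega_{ca}{}^dh_{db}\,.
\end{equation}
The last two terms give the vertex (\ref{vertex}). Since ${*\omega}=\omega$, equations (\ref{id1}) and (\ref{id2}) bring the rest to the form
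\begin{equation}\label{L0}
L_0=({*\pi})\cdot\left(dh+\omega-\tfrac12\pi\right)-2\tr\pi\cdot\tr\omega\,.
\end{equation}
Up to a total derivative, $L_0$ is invariant under the field-independent part of (\ref{sym}),
\begin{equation}\label{lin}
\delta h_{ab}=\partial_b\xi_a-\phi_{ab}\,,\qquad \delta\omega_{cab}=\partial_c\phi^+_{ab}\,,\qquad
\delta\pi_{abc}=\partial_c\phi^-_{ab}-\partial_b\phi^-_{ac}\,.
\end{equation}
These transformations imply
\begin{equation}\label{lintr}
\delta\dv h=\Box\xi-\dv\phi\,,\qquad \delta\tr\omega=\dv\phi^+\,,\qquad \delta\tr\pi=-\dv\phi^-\,.
\end{equation}

\section{Gauge fixing}
\label{sec:gauge}

\subsection{Gauge-fixing term}

We introduce a multiplier $m_a$ for the diffeomorphisms and a multiplier $\lambda_{ab}=-\lambda_{ba}$ for the Lorentz group, and take
\begin{equation}\label{Lgf}
\begin{gathered}
L_{\rm g.f.}=2\left[m\cdot(\dv h+m)+v^+\cdot\tr\omega-v^-\cdot\tr\pi+v^+\cdot v^-\right],\\
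v^\pm:=m+\dv\lambda^\pm\,.
\end{gathered}
\end{equation}
The gauge functions that multiply $m$, $\lambda^+$ and $\lambda^-$ are proportional to
\begin{equation}
\dv h+\tr\omega-\tr\pi\,,\qquad (d\tr\omega)^+\,,\qquad (d\tr\pi)^-\,,
\end{equation}
where $(dv)_{ab}=\partial_av_b-\partial_bv_a$ for a vector $v$. The last two are chiral, linearised relatives of Nester's frame conditions \cite{Nester}, which require the vector parts of the connection to be closed 1-forms. The terms quadratic in the multipliers make this a gauge of Feynman type. Since (\ref{Lgf}) is quadratic, it adds no vertices.

The last three terms of (\ref{Lgf}) combine with the last term of (\ref{L0}) into a product:
\begin{equation}\label{Lfree}
L_{\rm free}=L_0+L_{\rm g.f.}=({*\pi})\cdot\left(dh+\omega-\tfrac12\pi\right)+2\,m\cdot(\dv h+m)+2\,p\cdot q\,,
\end{equation}
where
\begin{equation}\label{pq}
p:=v^+-\tr\pi\,,\qquad q:=v^-+\tr\omega\,.
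\end{equation}
We add the sources $J_h\cdot h+J_\omega\cdot\omega+J_\pi\cdot{*\pi}$, with $J_\omega$ self-dual. Using (\ref{id1}), we find the field equations
\begin{align}
\delta\pi:&\qquad \pi=dh+\omega+\ve q+J_\pi\,,\label{e-pi}\\
\delta\omega:&\qquad \pi^+=(\eta p)^+-J_\omega\,,\label{e-om}\\
\delta m:&\qquad \dv h+2m+p+q=0\,,\label{e-m}\\
\delta\lambda^\pm:&\qquad (dq)^+=0\,,\qquad (dp)^-=0\,,\label{e-la}\\
\delta h:&\qquad 2\,\partial^b({*\pi})_{abc}+2\,\partial_cm_a=(J_h)_{ac}\,.\label{e-h}
\end{align}
A propagator is $-\ri$ times the response of one field to the source of the other. We work at momentum $k$ with $k^2\neq0$, so that $\Box$ is invertible. The pole is given the usual Feynman prescription at the end.

\subsection{Algebraic equations}
\label{sec:alg}

Set $J_\omega=J_\pi=0$. Equations (\ref{e-pi})--(\ref{e-m}) are algebraic equations for $\pi$, $\omega$ and $m$, given $h$ and $\lambda$. It is convenient to replace $\lambda$ by the variable $\mu$ defined by
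\begin{equation}
\lambda=2\beta+\mu\,,\qquad u^\pm:=\dv\mu^\pm\,.
\end{equation}
By linearity, we may treat $\mu$ and $h$ separately.

First let $h=0$. Equations (\ref{e-pi}) and (\ref{e-om}) give
\begin{equation}\label{mu1}
\omega=\left(\eta(p-q)\right)^+,\qquad \pi=\omega+\ve q\,,\qquad \tr\pi=\tr\omega=-\tfrac32(p-q)\,.
\end{equation}
The definitions (\ref{pq}) and equation (\ref{e-m}) then become
\begin{equation}
p-q=u^+-u^-+3(p-q)\,,\qquad p+q=2m+u^++u^-=-2m\,,
\end{equation}
so that
\begin{equation}\label{mu2}
p=\tfrac12u^-\,,\qquad q=\tfrac12u^+\,,\qquad m=-\tfrac14(u^++u^-)\,.
\end{equation}
All fields vanish if $\mu=0$ as well. The algebraic system is therefore non-degenerate.

Now let $\mu=0$. We claim that the solution is
\begin{equation}\label{sol}
\omega=-(dh)^+\,,\qquad \pi=(dh)^--\tfrac14\,\ve\,\partial\sigma\,,\qquad m=-\tfrac12\dv h+\tfrac14\,\partial\sigma\,.
\end{equation}
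With this $m$ and $\lambda=2\beta$, identity (\ref{id3}) reads $\tr(dh)^\pm=v^\mp+\frac14\partial\sigma$. Substituting into (\ref{pq}), we obtain
\begin{equation}\label{pqsol}
p=q=-\tfrac14\,\partial\sigma\,.
\end{equation}
Equations (\ref{e-pi})--(\ref{e-m}) now hold by inspection. So do the two equations (\ref{e-la}), because $p$ and $q$ are gradients.

\subsection{Propagators with a tetrad leg}

On the solution (\ref{sol}) we have ${*\pi}=-(dh)^--\frac14\eta\,\partial\sigma$. By (\ref{id4}), the left-hand side of (\ref{e-h}) is
\begin{align}
&\left[-\Box h_{ac}+\partial_c(\dv h)_a\right]-\tfrac12\left[\partial_a\partial_c\sigma-\eta_{ac}\Box\sigma\right]+\left[-\partial_c(\dv h)_a+\tfrac12\partial_a\partial_c\sigma\right]\nonumber\\
&\qquad=-\Box\left(h_{ac}-\tfrac12\eta_{ac}\sigma\right).\label{box}
\end{align}
This determines the $hh$ part of the Lagrangian that remains when $\pi$, $\omega$ and $m$ are eliminated. There is no $h\mu$ term, because (\ref{sol}) solves (\ref{e-la}) for every $h$. The variation of the $\mu\mu$ part is $2q\cdot\delta u^++2p\cdot\delta u^-$, with $p,q$ given by (\ref{mu2}). Hence the reduced Lagrangian is
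\begin{equation}\label{Lred}
L_{\rm red}\simeq\tfrac12\,h^{ab}\,\Box\left(h_{ab}-\tfrac12\eta_{ab}\sigma\right)+\tfrac12\left(u^+\cdot u^++u^-\cdot u^-\right).
\end{equation}
By (\ref{id5}), the second term is $-\frac18\mu\cdot\Box\mu$. Both terms are non-degenerate for $k^2\ne0$. Thus the gauge is completely fixed, and (\ref{e-pi})--(\ref{e-h}) have exactly one solution for any sources.

If only $J_h$ is present, this solution has $\mu=0$ and
\begin{equation}
h_{ab}=\frac1{k^2}\left[(J_h)_{ab}-\tfrac12\eta_{ab}(J_h)^c{}_c\right],
\end{equation}
with $\omega$ and $\pi$ given by (\ref{sol}). This proves (\ref{hh}), (\ref{oh}) and (\ref{ph}).

\subsection{Vanishing propagators}
\label{sec:van}

The proof of (\ref{zero}) uses two facts. The first tells us which multipliers a given source can excite. By (\ref{lintr}), the variation of the gauge-fixing term under (\ref{lin}) is
\begin{equation}\label{dgf}
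\delta L_{\rm g.f.}=2\left[m\cdot\Box\xi+\dv\lambda^+\cdot\dv\phi^++\dv\lambda^-\cdot\dv\phi^-\right].
\end{equation}
The action with sources is stationary on a solution, and $\int L_0$ is invariant. Using (\ref{id5}), we conclude that for all $\xi$ and $\phi$
\begin{equation}\label{ward}
\int\left[2\,m\cdot\Box\xi-\tfrac12\,\lambda\cdot\Box\phi+J_h\cdot\delta h+J_\omega\cdot\delta\omega+J_\pi\cdot{*\delta\pi}\right]=0\,.
\end{equation}
Now $\delta\omega$ contains only $\phi^+$, and $\delta\pi$ contains only $\phi^-$. Therefore
\begin{equation}\label{mult}
J_\omega\ \text{alone}:\quad m=0\,,\ \ \lambda^-=0\,;\qquad\qquad J_\pi\ \text{alone}:\quad m=0\,,\ \ \lambda^+=0\,.
\end{equation}

The second fact concerns a tensor of definite chirality, ${*X}=\pm X$:
\begin{equation}\label{lemma}
\partial^b({*\tilde X})_{abc}=0\quad\text{and}\quad(d\tr X)^\pm=0\qquad\Longrightarrow\qquad X=0\,.
\end{equation}
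To prove it, put $x=\tr X$. By (\ref{id2}), ${*\tilde X}=\pm(X+\eta x)$, and the first equation reads
\begin{equation}\label{lem1}
\partial^bX_{abc}+\partial_ax_c-\eta_{ac}\,\partial\cdot x=0\,.
\end{equation}
Its trace gives $\partial\cdot x=0$. The 2-form $dx$ is closed and has definite chirality, so it is also co-closed. Together these imply $\Box x=0$, hence $x=0$. Equation (\ref{lem1}) now says that, for each $a$, the chiral 2-form $X_{abc}$ is co-closed. It is then also closed, so $\Box X=0$ and $X=0$.

Suppose that only $J_\omega$ is present. By (\ref{mult}), $v^-=0$ and $q=\tr\omega$. Equation (\ref{e-pi}) becomes $\pi=dh+\tilde\omega$. When this is inserted into (\ref{e-h}), the term $dh$ drops out by (\ref{id4}), which leaves $\partial^b({*\tilde\omega})_{abc}=0$. The first equation in (\ref{e-la}) is $(d\tr\omega)^+=0$. By (\ref{lemma}),
\begin{equation}
\omega=0\,,\qquad \pi=dh\,.
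\end{equation}
The first equality is $\tbr{\omega\,\omega}=0$. The second is $\tbr{\pi\,\omega}=\tbr{dh\;\omega}$, which together with (\ref{oh}) gives (\ref{po}).

Suppose instead that only $J_\pi$ is present. By (\ref{mult}), $v^+=0$ and $p=-\tr\pi$. Define
\begin{equation}
X=\pi+\ve\,(\tr\pi)\,.
\end{equation}
Equation (\ref{e-om}) states that $X^+=0$. We have $\tr X=\tr\pi$, and (\ref{id2}) gives $\tilde X=X-\ve\,(\tr X)=\pi$. So (\ref{e-h}) and the second equation in (\ref{e-la}) are the two hypotheses of (\ref{lemma}), with the lower sign. Hence $X=0$ and $\pi=0$. This is $\tbr{\pi\,\pi}=0$, and the derivation of (\ref{zero})--(\ref{po}) is complete.

\subsection{Ghosts}

From now on $\xi$ and $\phi$ are anticommuting ghosts. The BRST operator $s$ acts on $\theta$, $\omega$ and $\pi$ by (\ref{sym}). On the ghosts, the antighosts $\bar\xi_a$, $\bar\phi_{ab}$ and the multipliers it acts by
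\begin{equation}
s\xi=\xi^a\partial_a\xi\,,\quad s\phi=\xi^a\partial_a\phi-\phi\phi\,,\quad s\bar\xi=m\,,\quad s\bar\phi=\lambda\,,\quad sm=s\lambda=0\,.
\end{equation}
In the variables $(\theta,\omega,\pi')$ this is the standard BRST operator of diffeomorphisms and Lorentz transformations, so $s^2=0$ off shell. Put $w^\pm=\bar\xi+\dv\bar\phi^\pm$, so that $sw^\pm=v^\pm$, and take the gauge fermion
\begin{equation}
\Psi=2\left[\bar\xi\cdot(\dv h+m)+w^+\cdot\tr\omega-w^-\cdot\tr\pi+w^+\cdot v^-\right].
\end{equation}
Then $s\Psi=L_{\rm g.f.}+L_{\rm gh}$, where
\begin{equation}\label{Lgh}
L_{\rm gh}=-2\left[\bar\xi\cdot\dv(sh)+w^+\cdot\tr(s\omega)-w^-\cdot\tr(s\pi)\right].
\end{equation}
The quadratic part is computed exactly as in (\ref{dgf}), and is diagonal:
\begin{equation}\label{Lgh2}
L_{\rm gh}^{(2)}\simeq-2\,\bar\xi\cdot\Box\xi+\tfrac12\,\bar\phi\cdot\Box\phi\,.
\end{equation}
The remainder is cubic. It is obtained from (\ref{Lgh}) by the substitutions
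\begin{equation}\label{ghv}
sh\to{\cal L}_\xi h-\phi\,h\,,\qquad s\omega\to{\cal L}_\xi\omega+[\omega,\phi^+]\,,\qquad s\pi\to{\cal L}_\xi\pi-\phi\,\pi-d\phi^-\wedge h\,,
\end{equation}
in which $h^a$ and $\omega^{ab}$ are regarded as 1-forms and $\pi^a$ as a 2-form. Counting the fields in (\ref{Lred}) and (\ref{Lgh2}) gives $16+6-2(4+6)=2$ degrees of freedom.

The complete Lagrangian is $L_{\rm free}+L_{\rm int}+L_{\rm gh}$. By (\ref{square}), it differs from the chiral Einstein--Cartan Lagrangian by an algebraic Gaussian and a BRST-exact term. It is therefore an ordinary BRST gauge fixing of that theory, and the usual argument for the gauge independence of physical amplitudes applies \cite{HT}. For loops this argument presupposes, as always, a regularisation compatible with the BRST identities.

\section{Interaction}
\label{sec:int}

The multipliers $m$ and $\lambda$ occur in no vertex, so their propagators are never needed. The ghosts occur only in closed loops. Every other vertex of every diagram is a copy of (\ref{vertex}), with one leg of each of the types $h$, $\omega$ and $\pi$.

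Following \cite{KS}, we can move the derivatives from the propagators to the vertices, so that all lines carry the tetrad propagator (\ref{hh}). Mark the $\omega$ leg of each vertex by $\bullet$ and the $\pi$ leg by $\circ$, and leave the third leg plain. Equations (\ref{zero})--(\ref{po}) then amount to three rules.
\begin{enumerate}
\item Two legs with the same mark are never joined.
\item On a $\bullet$ leg, $\omega$ is replaced by $-(dh)^+$.
\item On a $\circ$ leg, $\pi$ is replaced by $dh$ if the leg is joined to a $\bullet$ leg, and by $(dh)^--\frac14\ve\,\partial\sigma$ otherwise.
\end{enumerate}
The effective vertex has two derivatives, one on each marked leg. Chiral YM theory has a single vertex with one marked leg, which obeys the first rule. Gravity has a single vertex with two marked legs, one of each chirality.

The first rule gives a selection rule. A tree with $n$ external legs has $n-2$ vertices and $n-3$ internal lines. It thus has $n-2$ legs of type $\bullet$, and each internal line uses at most one of them. So at least one $\bullet$ leg is external, and likewise at least one $\circ$ leg.

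\section{Amplitudes}
\label{sec:amp}

The amplitudes in this section and the next are well known. We compute them to test the rules. All momenta are incoming, and $\ri{\cal M}$ denotes the sum of diagrams.

\subsection{States}

A graviton is described by $h_{ab}=z_az_b\,e^{\ri kx}$, with $k^2=k\cdot z=z\cdot z=0$. We normalise spinors as in \cite{KS}, so that $k^{AA'}=k^Ak^{A'}$ and
\begin{equation}
z_-^{AA'}=\frac{r^Ak^{A'}}{\tbr{rk}}\,,\qquad z_+^{AA'}=\frac{k^Ar^{A'}}{[rk]}\,,
\end{equation}
where $r$ is a reference spinor. The scalar product of $x^Ax^{A'}$ and $y^Ay^{A'}$ is $\pm\tbr{xy}[xy]$. The sign depends on conventions and will drop out.

The 2-form $f_{ab}=\ri(k_az_b-k_bz_a)$ is self-dual for $z_+$ and anti-self-dual for $z_-$. By (\ref{sol}), the other fields are
\begin{equation}
\begin{aligned}
\text{positive helicity}:&\qquad \omega_{cab}=-z_cf_{ab}\,,&\quad \pi_{abc}&=0\,,\\
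\text{negative helicity}:&\qquad \omega_{cab}=0\,,&\quad \pi_{abc}&=z_af_{bc}\,.
\end{aligned}
\end{equation}
A $\bullet$ leg accepts only positive helicity and a $\circ$ leg only negative helicity. By the selection rule, there are no tree diagrams with all helicities equal.

\subsection{Three-point amplitudes}

Put a negative helicity graviton $i$ into the $\circ$ leg, a positive helicity graviton $j$ into the $\bullet$ leg, and any graviton $l$ into the plain leg. With $(xfy)=x^af_{ab}y^b$, the vertex (\ref{vertex}) becomes
\begin{equation}\label{onshell}
2\,(z_if_jz_l)\,(z_jf_iz_l)\,.
\end{equation}
This is the product of two YM vertices of the type $BAA$, of opposite chiralities.

For the helicities $1^-2^-3^+$, give gravitons 1 and 2 a common reference spinor $r^A$, and take $2^{A'}$ as the reference spinor of graviton 3. Then $z_1\cdot z_2=z_2\cdot z_3=0$. The term with graviton 2 in the $\circ$ leg contains $(z_3f_2z_1)=0$. The other term gives
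\begin{equation}
{\cal M}^{--+}=2\,(z_1\cdot z_3)^2(k_3\cdot z_2)^2=2\,\frac{\tbr{r3}^4[12]^2}{\tbr{r1}^2\tbr{r2}^2}=2\,\frac{[12]^6}{[13]^2[23]^2}\,,
\end{equation}
where we used momentum conservation. Expression (\ref{onshell}) is symmetric in $i$ and $j$, so the same calculation with the brackets exchanged gives
\begin{equation}
{\cal M}^{++-}=2\,\frac{\tbr{12}^6}{\tbr{13}^2\tbr{23}^2}\,.
\end{equation}
Both agree with \cite{KS}, up to the overall phase convention. There the second amplitude is a sum of contributions from two different vertices.

\section{Graviton-graviton scattering}
\label{sec:scat}

For the helicities $1^-2^-3^+4^+$, we take $3^A$ as the reference spinor of gravitons 1 and 2, and $2^{A'}$ as that of gravitons 3 and 4. The only non-zero product of two polarisations is then $z_1\cdot z_4$, and
\begin{equation}\label{ref}
k_3\cdot z_1=k_3\cdot z_2=k_2\cdot z_3=k_2\cdot z_4=0\,.
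\end{equation}

\subsection{Two-particle sources}

Insert two gravitons with $z_i\cdot z_j=0$ into the vertex. In this case $f_i^{ab}z_{jb}=-\ri(k_i\cdot z_j)z_i^a$. If both occupy marked legs, they produce a source $J_h$ proportional to $(k_i\cdot z_j)(k_j\cdot z_i)$. If $i$ occupies a marked leg and $j$ the plain one, the vertex equals $t_{ij}\cdot\omega$ when $i$ has negative helicity, and $t_{ij}\cdot{*\pi}$ when it has positive helicity. Here
\begin{equation}
t_{ij}^{abc}=2\ri\,(k_i\cdot z_j)\,z_i^a\,z_i^{[b}z_j^{c]}\,.
\end{equation}

By (\ref{ref}), all sources made from the pair $(23)$ vanish, so the channel $(14|23)$ is absent. For the pairs $(13)$ and $(24)$ the source $J_h$ vanishes, and so do $t_{31}$ and $t_{24}$. We are left with
\begin{equation}
J_\omega=t_{ij}+t_{ji}\quad\text{for }(12),\,(13)\,;\qquad J_\pi=t_{ij}+t_{ji}\quad\text{for }(34),\,(24)\,.
\end{equation}
The vectors $z_1,z_2,z_3$ share the spinor $3^A$, so these $J_\omega$ are self-dual. The vectors $z_2,z_3,z_4$ share $2^{A'}$, so these $J_\pi$ are anti-self-dual.

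\subsection{The $--++$ amplitude}

There are two diagrams, and both contain the propagator (\ref{po}). In view of the chiralities just found, the rules of Sec.~\ref{sec:int} turn each end of the internal line into $-(t_{ij}+t_{ji})\cdot dh$. The field $h$ here has momentum $-(k_i+k_j)$, and so
\begin{equation}
-(t_{ij}+t_{ji})\cdot dh=2\,U_{ij}^aU_{ij}^b\,h_{ab}\,,\qquad U_{ij}=(k_i\cdot z_j)\,z_i-(k_j\cdot z_i)\,z_j\,.
\end{equation}
The vectors $U_{ij}$ are null, so the trace term in (\ref{hh}) does not contribute. With $s_{ij}=(k_i+k_j)^2$, we get
\begin{equation}
{\cal M}^{--++}=\frac{4\,(U_{12}\cdot U_{34})^2}{s_{12}}+\frac{4\,(U_{13}\cdot U_{24})^2}{s_{13}}\,.
\end{equation}
Momentum conservation and (\ref{ref}) give $k_4\cdot z_2=-k_1\cdot z_2$ and $k_4\cdot z_3=-k_1\cdot z_3$. Both scalar products are therefore equal to
\begin{equation}
(z_1\cdot z_4)(k_1\cdot z_2)(k_1\cdot z_3)=\pm\frac{\tbr{34}\tbr{13}[12]^3}{[24]\tbr{23}[23]}=\pm\frac{2\tbr{34}^2[12]^2}{s_{23}}\,,
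\end{equation}
where the last step uses $\tbr{31}[12]+\tbr{34}[42]=0$. Since $s_{12}+s_{13}+s_{23}=0$,
\begin{equation}
{\cal M}^{--++}=-16\,\frac{\tbr{34}^4[12]^4}{s_{12}\,s_{13}\,s_{23}}\,.
\end{equation}
This agrees with \cite{KS} up to the overall phase convention. For real momenta its modulus is the familiar $8\pi G\,|s^3/tu|$. The calculation also shows that the mixed propagator (\ref{po}) carries the physical poles, unlike the two propagators that we removed.

\section{Ricci-flat backgrounds}
\label{sec:curved}

\subsection{Vertex and tetrad propagator}

Let $e^a$ be a Ricci-flat tetrad, with Levi-Civita connection $\Gamma^++\Gamma^-$ and curvature $W^++W^-$. We assume boundary conditions that allow integration by parts and make the Laplace-type operators below invertible. In (\ref{action}) we substitute
\begin{equation}
\theta=e+h\,,\qquad \omega\to\Gamma^++\omega\,,\qquad \pi\to\pi-\Gamma^-\wedge\theta\,.
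\end{equation}
Components now refer to the frame $e^a$, and $d$, $\dv$ and $\Box$ are built from the background derivative $\nabla$.

Put $T'=T+\Gamma^-\wedge\theta=dh+\omega\wedge\theta$, so that $\pi'=\pi-T'$ in the new variables. Identity (\ref{NY}) holds for any Lorentz connection. Applied to $\Gamma^++\Gamma^-+\omega$, it gives
\begin{equation}
T'_a\wedge T'^a\simeq T_a\wedge T^a+\theta_a\wedge\theta_b\wedge W^{-ab}\,.
\end{equation}
Since $W^{-ab}\wedge e_b=0$, the action becomes
\begin{equation}
S=2\ri\int\left(\pi_a\wedge T'^a-\frac12\,\pi_a\wedge\pi^a\right)-\ri\int h_a\wedge h_b\wedge W^{-ab}\,.
\end{equation}
So (\ref{vertex}) is still the only vertex. The free Lagrangian gains the term $h\cdot W^-h$, where $(Wh)_{ac}=W_{abcd}h^{bd}$.

We use the gauge-fixing term (\ref{Lgf}) with covariant derivatives. Equations (\ref{e-pi})--(\ref{e-la}) keep their form, and the left-hand side of (\ref{e-h}) gains $-2W^-h$. Section~\ref{sec:alg} applies unchanged, because derivatives were commuted there only on the scalar $\sigma$. The Ricci identity replaces (\ref{id4}) by
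\begin{equation}\label{id4c}
\begin{aligned}
\nabla^b(dh)_{abc}&=\Box h_{ac}-\nabla_c(\dv h)_a+(W^+h+W^-h)_{ac}\,,\\
\nabla^b({*dh})_{abc}&=(W^-h-W^+h)_{ac}\,.
\end{aligned}
\end{equation}
The first bracket in (\ref{box}) thus gains $-2W^+h$, and the tetrad equation becomes
\begin{equation}
\Delta\left(h_{ab}-\tfrac12\eta_{ab}\sigma\right)=(J_h)_{ab}\,,\qquad \Delta=-\Box-2(W^++W^-)\,.
\end{equation}
Here $\Delta$ is the Lichnerowicz operator on general two-index tensors. The tetrad propagator is $-\ri$ times its trace-reversed Green's function, and (\ref{oh}), (\ref{ph}) hold on every Ricci-flat background.

\subsection{One-loop determinant}

We absorb $\xi^c\Gamma_c$ into $\phi$. The linearised transformations are then the covariant version of (\ref{lin}), with an extra term $\iota_\xi W^+$ in $\delta\omega$ and an extra term $-(\iota_\xi W^-)\wedge e$ in $\delta\pi$. Both extra terms have zero trace, so (\ref{lintr}) and (\ref{dgf}) are unchanged.

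On antisymmetric tensors, $\Delta$ is the Hodge Laplacian $\Delta_{\rm a}$. For chiral 2-forms its two terms contribute equally to $\int\chi\cdot\Delta_{\rm a}\phi$, so (\ref{id5}) holds with $-\Box$ replaced by $\Delta_{\rm a}$. Hence $\Delta_{\rm a}$ is the kinetic operator of each of $\beta$, $\mu$ and the Lorentz ghosts. The elimination of $\pi$, $\omega$ and $m$ involves only constant matrices. Let $\Delta_{\rm s}$ be $\Delta$ on symmetric tensors, and $\Delta_{\rm v}=-\Box$ on vectors. Up to a background-independent normalisation,
\begin{equation}
Z_{\text{1-loop}}=\frac{\det\Delta_{\rm v}\;\det\Delta_{\rm a}}{(\det\Delta_{\rm s}\,\det\Delta_{\rm a})^{1/2}\,(\det\Delta_{\rm a})^{1/2}}=\frac{\det\Delta_{\rm v}}{(\det\Delta_{\rm s})^{1/2}}\,.
\end{equation}
This is the one-loop determinant of metric GR in the de Donder gauge \cite{GP}, which tests the ghost sector. A divergence different from the metric one was reported in \cite{Ch2} for the gauge of \cite{KS}. No such difference appears here, and we have not traced its origin.

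\subsection{Half-flat backgrounds}

The argument of Sec.~\ref{sec:van} extends to half-flat backgrounds, which are complex or of Euclidean or split signature. It gives
\begin{equation}
W^+=0\ \Longrightarrow\ \tbr{\omega\,\omega}=0\,,\qquad\qquad W^-=0\ \Longrightarrow\ \tbr{\pi\,\pi}=0\,.
\end{equation}
There are three steps to check.

First, $\delta\omega$ is independent of $\xi$ when $W^+=0$, and $\delta\pi$ is independent of $\xi$ when $W^-=0$. So the relevant half of (\ref{mult}) holds.

Second, by (\ref{id4c}), the tetrad equation reduces to $\nabla^b({*\tilde\omega})_{abc}=(W^+h)_{ac}$ for the source $J_\omega$, and to $\nabla^b({*\tilde X})_{abc}=(W^-h)_{ac}$ for the source $J_\pi$. In each case the right-hand side vanishes by assumption.

Third, in the proof of (\ref{lemma}), the step $x=0$ uses only Ricci-flatness. In the last step, $\Box X$ equals terms linear in $X$ and in the curvature. A trace-free self-dual $X$ lies in the representation $(\frac32,\frac12)$, which does not occur in $(0,2)\otimes(\frac32,\frac12)$. So only $W^+$ can enter these terms. Likewise, only $W^-$ can enter for an anti-self-dual $X$. In both cases $\Box X=0$, as before.

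\section{Conclusions}
\label{sec:concl}

The action (\ref{action}) with the gauge-fixing term (\ref{Lgf}) gives GR the two properties that make chiral YM theory simple. There is one cubic vertex (\ref{vertex}), shared with the self-dual theory, and no auxiliary field has a propagator with itself. Compared with \cite{KS}, the quartic vertex is gone, the cubic vertices are replaced by one monomial, and there is no second sector of fields in the interactions. The gauge is linear, and (\ref{Lfree}), (\ref{vertex}) and (\ref{Lgh}) specify the Feynman rules to all orders.

The result has limitations. The ghosts have several cubic vertices, listed in (\ref{ghv}), and we have not reduced them to one. A cosmological constant or matter would add further vertices. Like any chiral formalism, this one is tied to four dimensions. Calculations beyond the one-loop determinant will need a prescription for the $\ve$ tensor in the regularised theory, which we have not supplied.

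Because the field equations are quadratic, the rules give a recursion for tree-level currents in which only two currents are joined at a time. On plane waves the vertex is the product (\ref{onshell}) of two YM vertices. It remains open whether the two kinds of marked leg extend this to a double copy of the full diagrams.

\section{Appendix: A direct check}

The argument of Sec.~\ref{sec:van} does not display the cancellations behind (\ref{zero}). We exhibit them for the trace of $\omega$, which is the part most sensitive to the gauge. Take the source term $n\cdot\tr\omega$, that is, $J_\omega=-\frac12(\eta n)^+$. The response $n\cdot\tr\omega$ is the sum of a contact term and of the exchanges of $h$ and $\mu$ in (\ref{Lred}).

The contact term is found by solving (\ref{e-pi})--(\ref{e-m}) at $h=\mu=0$. This gives $\tr\pi=\tr\omega=-\frac32(p-q+\frac12n)$ and $p-q=-2\tr\omega$. Hence $\tr\omega=\frac38n$, and the contribution is $\frac38n^2$.

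By (\ref{sol}) and (\ref{id3}), the tetrad sees the source $\ri K_{ab}$, where
\begin{equation}
K_{ab}=\tfrac12(k\cdot n)\,\eta_{ab}-\tfrac12\,n_ak_b+2\left(n_{[a}k_{b]}\right)^-.
\end{equation}
The square of $(n_{[a}k_{b]})^-$ is $\frac14[n^2k^2-(k\cdot n)^2]$. It follows that $K\cdot K=\frac34n^2k^2$, while $K^a{}_a=\frac32k\cdot n$. The exchange of $h$ contributes $[K\cdot K-\frac12(K^a{}_a)^2]/k^2$.

By (\ref{mu1}) and (\ref{mu2}), $\mu$ couples through $\frac34n\cdot(u^+-u^-)$. The $u^\pm$ are independent transverse vectors, each with Lagrangian $\frac12u\cdot u$. Each contributes $-\frac9{16}$ times the square of the transverse part of $n$. The sum of the three contributions is
\begin{equation}
\frac38\,n^2+\left[\frac34\,n^2-\frac98\,\frac{(k\cdot n)^2}{k^2}\right]-\frac98\left[n^2-\frac{(k\cdot n)^2}{k^2}\right]=0\,,
\end{equation}
in agreement with (\ref{zero}).

\begin{thebibliography}{99}

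\bibitem{Deser} S.~Deser, ``Self-interaction and gauge invariance,'' Gen.\ Rel.\ Grav.\ {\bf 1} (1970) 9, arXiv:gr-qc/0411023.

\bibitem{CR} C.~Cheung and G.~N.~Remmen, ``Hidden simplicity of the gravity action,'' JHEP {\bf 09} (2017) 002, arXiv:1705.00626.

\bibitem{MT} C.~Marzo and L.~Torcellini, ``Connection Green's functions are never needed in first-order quantum gravity,'' arXiv:2612.43447.

\bibitem{KS} K.~Krasnov and Y.~Shtanov, ``Chiral perturbation theory for GR,'' JHEP {\bf 09} (2020) 017, arXiv:2007.00995.

\bibitem{Ch1} P.~Chattopadhyay, ``Aspects of self-dual Yang-Mills and self-dual gravity,'' arXiv:2205.03675.

\bibitem{Ch2} P.~Chattopadhyay, ``One-loop effective action in chiral Einstein-Cartan gravity,'' arXiv:2310.10405.

\bibitem{KShaw} K.~Krasnov and A.~Shaw, ``Plebanski complex,'' arXiv:2502.19027.

\bibitem{Shaw} A.~Shaw, ``General Relativity via differential forms -- explorations in Plebanski's formalism for GR,'' arXiv:2604.20772.

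\bibitem{Pleb} J.~F.~Plebanski, ``On the separation of Einsteinian substructures,'' J.\ Math.\ Phys.\ {\bf 18} (1977) 2511.

\bibitem{NT} J.~M.~Nester and R.~S.~Tung, ``A quadratic spinor Lagrangian for general relativity,'' Gen.\ Rel.\ Grav.\ {\bf 27} (1995) 115, arXiv:gr-qc/9407004.

\bibitem{TJ} R.~S.~Tung and T.~Jacobson, ``Spinor one-forms as gravitational potentials,'' Class.\ Quant.\ Grav.\ {\bf 12} (1995) L51, arXiv:gr-qc/9502037.

\bibitem{CNT} C.-M.~Chen, J.~M.~Nester and R.~S.~Tung, ``Quasilocal energy-momentum for geometric gravity theories,'' Phys.\ Lett.\ A {\bf 203} (1995) 5, arXiv:gr-qc/9411048.

\bibitem{CS} G.~Chalmers and W.~Siegel, ``The self-dual sector of QCD amplitudes,'' Phys.\ Rev.\ D {\bf 54} (1996) 7628, arXiv:hep-th/9606061.

\bibitem{AH} M.~Abou-Zeid and C.~M.~Hull, ``A chiral perturbation expansion for gravity,'' JHEP {\bf 02} (2006) 057, arXiv:hep-th/0511189.

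\bibitem{Nester} J.~M.~Nester, ``Special orthonormal frames,'' J.\ Math.\ Phys.\ {\bf 33} (1992) 910.

\bibitem{HT} M.~Henneaux and C.~Teitelboim, {\it Quantization of Gauge Systems}, Princeton University Press (1992).

\bibitem{GP} G.~W.~Gibbons and M.~J.~Perry, ``Quantizing gravitational instantons,'' Nucl.\ Phys.\ B {\bf 146} (1978) 90.

\end{thebibliography}

\end{document}
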